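\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb R}

\newtheorem{theo}{Theorem}
\newtheorem{Le}[theo]{Lemma}
\newtheorem{Rem}[theo]{Remark}
\newcommand\qed{\hfill $\square$}

\begin{document}

\title{The sharp mass threshold for finite time blow-up in a critical quasilinear Smoluchowski-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mass threshold for finite time blow-up is identified for the Smoluchowski-Poisson system with critical nonlinear diffusion in an arbitrary smooth bounded domain of $\RR^n$, $n\ge3$. A solution with prescribed mass blowing up in finite time exists if and only if this mass exceeds one half of the critical mass of the problem in $\RR^n$. For radially symmetric solutions in a ball the threshold is twice as large. The blow-up we construct is stable, of type~I, and occurs at a single point. It is obtained by trapping the solution near a shrinking stationary profile.
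\end{abstract}

\section{Introduction}\label{s1}

We determine the masses for which finite time blow-up is possible in the quasilinear Smoluchowski-Poisson (or parabolic-elliptic Keller-Segel) system
\begin{align}
\partial_t u&={\rm div}\,\big(a(u)\nabla u-u\nabla v\big) &&\text{in } (0,\infty)\times\Omega,\label{e1}\\
0&=\Delta v+u-M,\qquad \int_\Omega v\,dx=0 &&\text{in } (0,\infty)\times\Omega,\label{e2}\\
\partial_\nu u&=\partial_\nu v=0 &&\text{on } (0,\infty)\times\partial\Omega,\label{e3}\\
u(0)&=u_0\ge0 &&\text{in } \Omega.\label{e4}
\end{align}
Here $\Omega$ is a smooth bounded domain of $\RR^n$, $n\ge3$, and $M:=\mu/|\Omega|$, where the mass $\mu:=\int_\Omega u_0\,dx>0$ is preserved by the evolution. The function $a\in\mathcal C^2([0,\infty))$ is positive, and our main concern is the critical case
\begin{equation}\label{H}
\lim_{z\to\infty}\ a(z)\,z^{-(n-2)/n}=c\in(0,\infty).
\end{equation}

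For the planar problem with $a\equiv1$, the threshold is $8\pi$ for radially symmetric solutions and $4\pi$ in general, the smaller value being due to concentration at the boundary \cite{JL,N95,N01}. We refer to \cite{CS} for the behaviour at the mass $4\pi$. In higher dimensions, Cie\'slak and Winkler \cite{CW} proved that $(n-2)/n$ is the growth exponent of $a$ which separates global existence from blow-up. Cie\'slak and Lauren\c cot \cite{CL} then treated this exponent in a ball. Assuming $a(z)\le c\,z^{(n-2)/n}+c_2$, they obtained radially symmetric solutions blowing up in finite time above an explicit mass, which is not optimal.

In $\RR^n$, and when $a$ is exactly a power, the threshold is a number $M_c$ given by a variant of the Hardy-Littlewood-Sobolev inequality \cite{BCL,ST}, and self-similar blow-up occurs slightly above it \cite{BL}. More general kernels and diffusions are studied in \cite{BRB}. Bedrossian and Kim \cite{BK} reach the critical mass for radially symmetric solutions to inhomogeneous problems by comparing mass distributions. Less is known under Neumann boundary conditions. For critical systems with degradation of $v$, a positive and finite threshold for boundedness is shown to exist in \cite{CG,Wi}. Radially symmetric solutions to the fully parabolic system may blow up in finite time above $M_c$ when $n\in\{3,4\}$ \cite{LM}. Recently, Lauren\c cot and Walker \cite{LW1,LW2} identified $M_c$ as the threshold for unboundedness of radially symmetric solutions to models with indirect signal production, and they point out in \cite{LW2} that such thresholds are known in only a few cases. These blow-up results in bounded domains of dimension $n\ge3$ are all set in a ball, and we are not aware of one for \eqref{e1}-\eqref{H} in a general domain.

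We prove that, in every domain and under the sole assumption \eqref{H}, finite time blow-up is possible exactly when $\mu>M_c/2$. For radially symmetric solutions in a ball the condition is $\mu>M_c$, and its sufficiency only requires the upper bound on $a$ used in \cite{CL}.

Virial identities are ill suited to the first statement. The curvature of $\partial\Omega$ and the lack of homogeneity of $a$ both produce errors which the mass and the energy do not control. We follow the solution through a sequence of shrinking scales instead. If a cluster has negative energy and a mass slightly above the threshold, then it is close to a rescaled stationary profile and evolves slowly. This use of the variational characterization of the profile is familiar from the critical nonlinear Schr\"odinger equation \cite{MR}. The main new point is that, since the profile has compact support, a barrier can be pushed inwards by the drift faster than the cluster contracts. The cluster therefore keeps its excess of mass. By the symmetry theorem of \cite{CHVY} no stationary state has such a mass, so that a fixed fraction of the energy is dissipated at each step, and the steps accumulate in finite time.

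\section{Finite time blow-up}\label{s2}

We put $\alpha:=(n-2)/n$, $m:=1+\alpha$, $B_R:=B(0,R)$, and $\omega:=|\partial B_1|$. Let $\zeta$ be the unique positive radially symmetric solution to $-\Delta\zeta=\zeta^{1/\alpha}$ in $B_1$ which vanishes on $\partial B_1$. We extend it by zero and define
\[
V:=\Big(\frac c\alpha\Big)^{n/2}\zeta^{1/\alpha},\qquad M_c:=\int_{\RR^n}V\,dx,\qquad V_{y,r}(x):=r^{-n}\,V\Big(\frac{x-y}r\Big).
\]
We also set $\theta(x):=1$ for $x\in\Omega$ and $\theta(x):=1/2$ for $x\in\partial\Omega$.

Initial conditions are non-negative functions in $\mathcal C(\overline\Omega)$. By \cite[Theorem~1.3]{CW} and parabolic regularity, \eqref{e1}-\eqref{e4} has a unique maximal classical solution, with $u\in\mathcal C([0,T_{max})\times\overline\Omega)\cap\mathcal C^{1,2}((0,T_{max})\times\overline\Omega)$ and $u>0$ for $t>0$. If $T_{max}<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to T_{max}$.

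\begin{theo}\label{T1}
Assume \eqref{H} and let $\mu>0$.
\begin{itemize}
\item[(a)] There is a solution with mass $\mu$ and $T_{max}<\infty$ if and only if $\mu>M_c/2$. If $\mu<M_c/2$, then every solution is bounded.
\item[(b)] Let $\Omega=B_1$. There is a radially symmetric solution with mass $\mu$ and $T_{max}<\infty$ if and only if $\mu>M_c$. If $\mu<M_c$, then every radially symmetric solution is bounded.
\end{itemize}
\end{theo}

The blow-up assertions in (a) and (b) are consequences of the next two results, respectively.

\begin{theo}\label{T2}
Assume \eqref{H}, and let $x_0\in\overline\Omega$, $\mu>\theta(x_0)M_c$, and $\varepsilon>0$. Among the initial conditions with mass $\mu$ there is a non-empty set, open for the uniform norm, on which the following holds.
\begin{itemize}
\item[(i)] $T_{max}<\varepsilon$, and $1\le(T_{max}-t)\,\|u(t)\|_\infty\le C$ on $[0,T_{max})$ for some $C$.
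\item[(ii)] There is $x_*\in\overline\Omega\cap B(x_0,\varepsilon)$, with $\theta(x_*)=\theta(x_0)$, such that $u$ is bounded outside each neighbourhood of $x_*$.
\item[(iii)] As $t\to T_{max}$, $u(t)$ converges weakly in the sense of measures to $\mu_*\delta_{x_*}+u_*$, where $u_*\in L^\infty(\Omega)$ and $0<\mu_*-\theta(x_0)M_c<\varepsilon$.
\end{itemize}
\end{theo}

\begin{theo}\label{T3}
Let $\Omega=B_1$ and assume, instead of \eqref{H}, that $\limsup_{z\to\infty}a(z)z^{-\alpha}\le c$ for some $c>0$. For each $\mu>M_c$ there is $\rho_0\in(0,1)$ such that $T_{max}<\infty$ for every radially symmetric $u_0$ with mass $\mu$ satisfying $\int_{B_{\rho_0}}u_0\,dx\ge(\mu+M_c)/2$.
\end{theo}

\begin{Rem}
For $n=3$ one has $M_c\approx131.8\,c^{3/2}$, whereas the criterion of \cite{CL}, after optimization of its parameter, requires a total mass above about $529\,c^{3/2}$. If $a(z)=o(z^\alpha)$, then $c$ is arbitrarily small in Theorem~\ref{T3}, and we recover blow-up for every positive mass \cite{CL,CW}.
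\end{Rem}

We now prepare the proofs. Replacing $u(t)$ by $\lambda u(\lambda t)$ multiplies $c$ by $\lambda^{2/n}$, and both $\mu$ and $M_c$ by $\lambda$. \emph{We may thus assume that $c=m$.} In this section and the next one, \eqref{H} holds and the mass $\mu$ is fixed.

Let $A(z):=\int_0^za$, and define $\Phi\ge0$ by $\Phi''(z)=a(z)/z$ and $\Phi(1)=\Phi'(1)=0$. Then $A(z)\sim z^m$ and $\Phi(z)\sim z^m/\alpha$ as $z\to\infty$. For $f\ge0$ with mass $\mu$, let $v_f$ be the corresponding solution to \eqref{e2}-\eqref{e3}, and set
\[
F(f):=\int_\Omega\Big(\Phi(f)-\frac12fv_f\Big)dx,\qquad D(f):=\int_\Omega\frac{|\nabla A(f)-f\nabla v_f|^2}f\,dx.
\]
Solutions satisfy, for $\phi\in\mathcal C^1(\overline\Omega)$,
\begin{equation}\label{en}
\frac d{dt}F(u)=-D(u),\qquad\Big|\frac d{dt}\int_\Omega\phi u\,dx\Big|\le\|\nabla\phi\|_\infty\sqrt{\mu D(u)}.
\end{equation}
Since $\partial_tu=\Delta A(u)-\nabla v\cdot\nabla u+u(u-M)$, comparison with $z'=z^2$ gives
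\begin{equation}\label{ode}
t_0+\tau<T_{max}\quad\text{and}\quad\|u(t_0+\tau)\|_\infty\le\big(\|u(t_0)\|_\infty^{-1}-\tau\big)^{-1}\quad\text{for }0\le\tau<\|u(t_0)\|_\infty^{-1}.
\end{equation}

We shall use three known results. In them, $E(x):=|x|^{2-n}/((n-2)\omega)$ and
\[
F_0(g):=\frac1\alpha\|g\|_m^m-\frac12\int_{\RR^n}g\,(E*g)\,dx.
\]
\begin{itemize}
\item[(A)] The Neumann Green function of $\Omega$ satisfies $|G(x,z)|\le C|x-z|^{2-n}$ and $|\nabla_xG(x,z)|\le C|x-z|^{1-n}$, see for instance \cite{DRW}.
\item[(B)] \cite[Section~3]{BCL} For non-negative $g\in L^1(\RR^n)\cap L^m(\RR^n)$,
\[
\int_{\RR^n}g\,(E*g)\,dx\le\frac2\alpha\Big(\frac{\|g\|_1}{M_c}\Big)^{2/n}\|g\|_m^m.
\]
If $\|g\|_1=M_c$, then $F_0(g)\ge0$, with equality if and only if $g$ is one of the functions $V_{y,r}$. These functions solve $\nabla g^m=g\nabla(E*g)$.
\item[(C)] \cite[Theorem~2.2]{CHVY} If $g\ge0$ is bounded and compactly supported, $g^m\in H^1_{loc}(\RR^n)$, and $\nabla g^m=g\nabla(E*g)$, then $g$ is radially symmetric and non-increasing up to a translation.
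\end{itemize}

Given $t_0\ge0$, $y\in\overline\Omega$, and $r\in(0,1]$, we rescale a solution by
\[
\tilde u(s,x):=r^nu(t_0+r^ns,y+rx),\qquad\tilde v(s,x):=r^{n-2}v(t_0+r^ns,y+rx),
\]
and we use the same notation for functions of $x$ alone. Then $(\tilde u,\tilde v)$ solves \eqref{e1}-\eqref{e3} in $\tilde\Omega:=(\Omega-y)/r$, with $r^nM$ instead of $M$ and with
\[
\tilde a(z):=r^{n-2}a(r^{-n}z),\qquad\tilde A(z):=r^{2n-2}A(r^{-n}z).
\]
The mass is unchanged, and the rescaled dissipation is $r^{2n-2}D$. As $r\to0$, $\tilde A(z)\to z^m$ locally uniformly on $[0,\infty)$. Moreover $\tilde a(z)$ is comparable to $r^{n-2}+z^\alpha$, uniformly in $r$ and $z$, whence
\begin{equation}\label{aa}
\tilde a(z)\le C_0\big(r^{n-2}+\tilde A(z)^{\alpha/m}\big),\qquad z^2\tilde a(z)\le C_0\tilde A(z)^{1+1/m}.
\end{equation}
The bounds in (A) are invariant under this scaling. In particular,
\begin{equation}\label{vv}
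\|\tilde v\|_\infty+\|\nabla\tilde v\|_\infty\le C\big(\|\tilde u\|_\infty+\mu\big).
\end{equation}

\begin{Le}\label{Lmax}
There is $\varrho_0=\varrho_0(\Omega)\in(0,1/2)$ with the following property. Let $k,\Lambda>0$, $\varrho\le\varrho_0$, and let $x$ lie in the closure of $\tilde\Omega$. Assume that $\tilde u+|\nabla\tilde v|\le\Lambda$ in $Q:=(s_1,s_2)\times(\tilde\Omega\cap B(x,\varrho))$. Assume also that either $s_2-s_1=\varrho^2$, or $s_2-s_1<\varrho^2$ and $\tilde u(s_1)\le k$ in $\tilde\Omega\cap B(x,\varrho)$. Then
\[
\tilde u(s_2,x)\le k+\Lambda^2\varrho^2+C(k,\Lambda)\Big(\varrho^{-n-2}\iint_Q(\tilde u-k)_+\Big)^{1/2},
\]
where $C(k,\Lambda)$ does not depend on $r$ and $\varrho$.
\end{Le}

\noindent\textbf{Proof.} The function $z:=(\tilde u-k-\Lambda^2(s-s_1))_+$ is a weak subsolution in $Q$ to
\[
\partial_sz={\rm div}(b\nabla z)-\nabla\tilde v\cdot\nabla z,\qquad b:=\tilde a(\max\{\tilde u,k\}),
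\]
with the homogeneous Neumann condition on $\partial\tilde\Omega$. The coefficient $b$ lies between two positive constants independent of $r$. In the second case $z(s_1)=0$, and we extend $z$ by zero to earlier times. The domains $\tilde\Omega$ are uniformly Lipschitz, so the local maximum estimate \cite[Chapter~VI]{Li} bounds $z(s_2,x)^2$ by $C\varrho^{-n-2}\iint_Qz^2$. Finally $z^2\le\Lambda(\tilde u-k)_+$. \qed

\medskip

For the rest of this section we fix $x_0$ as in Theorem~\ref{T2} and write $\theta:=\theta(x_0)$. If $x_0\in\partial\Omega$, we put $\Gamma:=\partial\Omega$ and $H:=\{x_n>0\}$. Otherwise, $\Gamma\subset\Omega$ is a closed ball centred at $x_0$ and $H:=\RR^n$.

When rescaling at points $y_j\in\Gamma$ with $r_j\to0$, we denote the rescaled domains by $\Omega_j$. In the boundary case we rotate the coordinates so that $\nu(y_j)=-e_n$. Thus $\Omega_j\to H$ smoothly on bounded sets. Densities are extended by zero outside $\Omega_j$. For $g$ supported in $\overline H$, we denote by $\hat g$ its even extension across $\partial H$, with $\hat g=g$ if $H=\RR^n$.

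\begin{Le}\label{Llim}
Let $f_j\ge0$ have mass $\mu$, and let $\tilde f_j,\tilde v_j$ be the rescalings of $f_j,v_{f_j}$ at $(y_j,r_j)$. Assume that $(\tilde f_j)$ is bounded in $L^\infty$ and that $\sup_{|x|\ge4}\tilde f_j\to0$. Then, along a subsequence, $\tilde f_j$ converges weakly-$*$ in $L^\infty(\RR^n)$ to a function $g$ supported in $\overline H\cap\overline B_4$. In addition, $\nabla\tilde v_j-\nabla(E*\hat g)\to0$ uniformly on $\overline\Omega_j\cap B_R$ for each $R$, and
\begin{equation}\label{Flim}
r_j^{n-2}F(f_j)=\theta F_0(\hat g)+\frac1\alpha\big(\|\tilde f_j\|_m^m-\|g\|_m^m\big)+o(1).
\end{equation}
\end{Le}

\noindent\textbf{Proof.} The existence of $g$ is clear. The part of $\tilde f_j$ outside $B_4$ has bounded mass and tends to zero uniformly. Hence (A) gives $|\tilde v_j(x)|\le C(1+|x|)^{2-n}+o(1)$, uniformly in $x$.

By the $W^{2,p}$ estimates up to the boundary, a subsequence of $(\tilde v_j)$ converges in $\mathcal C^1$ on bounded sets. Its limit solves $-\Delta\psi=g$ in $H$, satisfies the Neumann condition, and vanishes at infinity. By reflection and Liouville's theorem it equals $E*\hat g$. The above decay estimate then gives $\int\tilde f_j\tilde v_j\to\int_Hg\,(E*\hat g)$. Since $|\Phi(z)-z^m/\alpha|\le\epsilon z^m+C_\epsilon$ for every $\epsilon>0$, we obtain \eqref{Flim}. \qed

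\medskip

We set
\[
L:=V(0)+1,\qquad S:=\frac1{2L},\qquad K_0:=A(M)+2.
\]
For a number $\eta\in(0,1)$ to be chosen, we say that $f$ is \emph{$(y,r,K)$-trapped} if
\[
f\le V_{y,r}+\eta\,r^{-n}\ \text{ in }\Omega\qquad\text{and}\qquad A(f)\le K\ \text{ in }\Omega\setminus B(y,3r).
\]
We also write $N(f;y,r):=\int_{\Omega\cap B(y,3r)}f\,dx$. The key step is that trapping propagates, with errors of order $r$.

\begin{Le}\label{Lstep}
There are $\eta,\delta_0,r_*\in(0,1)$ with the following property. Assume that $u(t_0)$ is $(y,r,K)$-trapped, where $y\in\Gamma$, $r\le r_*$, and $K\le K_0$, and that
\[
F(u(t_0))\le0,\qquad N:=N(u(t_0);y,r)\in[\theta M_c,\theta M_c+\delta_0].
\]
Then $t_1:=t_0+Sr^n<T_{max}$ and, for $t\in[t_0,t_1]$,
\begin{equation}\label{st}
\|u(t)\|_\infty\le\frac{2L}{r^n},\qquad\sup_{\Omega\setminus B(y,4r)}A(u(t))\le K+2r,\qquad\Big|\int_{\Omega\cap B(y,4r)}u(t)\,dx-N\Big|\le r.
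\end{equation}
Moreover, there are $r'\in[r/2,2r]$ and $y'\in\overline\Omega$, with $|y'-y|\le r$ and $\theta(y')=\theta$, such that $u(t_1)$ is $(y',r',K+2r)$-trapped and $|N(u(t_1);y',r')-N|\le r$.
\end{Le}

\noindent\textbf{Proof.} \textit{Step 1: the constants and the barrier.} Put
\[
\sigma:=\min\Big\{1,\frac{M_c}{3\omega5^{n-1}}\Big\},\qquad\ell:=\frac{\sigma S}4\le\frac18.
\]
We fix $h>0$ such that $C_1(h^{\alpha/m}+h^{1/m})\le4\sigma$, where $C_1$ is the constant in \eqref{bb} below, which depends only on $n$ and $C_0$. We next fix $\eta$ so small that $\eta^m<h\ell^8$ and
\begin{equation}\label{cl}
{\rm supp}\,V_{z,\lambda}\subset\overline B_3\ \text{ and }\ V_{z,\lambda}\le V+\eta\quad\Longrightarrow\quad|z|+3|\lambda-1|\le\ell/2.
\end{equation}
This is possible by compactness, because $V_{z,\lambda}\le V$ forces $(z,\lambda)=(0,1)$, the two masses being equal.

Arguing by contradiction, it suffices to consider a sequence of solutions satisfying the assumptions with $r=r_j\to0$ and $N\to\theta M_c$, and to prove the conclusions along a subsequence. We rescale and mostly omit the index $j$. By \eqref{ode} and \eqref{vv}, the solution exists for $s\in[0,S]$, where $\tilde u\le2L$ and $|\nabla\tilde v|\le C$. The function $w:=\tilde A(\tilde u)$ satisfies $\partial_\nu w=0$ and
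\begin{equation}\label{ww}
\partial_sw+\nabla\tilde v\cdot\nabla w-\tilde a(\tilde u)\Delta w\le\tilde a(\tilde u)\,\tilde u^2.
\end{equation}
We compare it, in the region $\{d\ge2\}$, with
\[
\bar w:=r^{2n-2}\big(K+r(1+s)\big)+h\,\xi_+^8,\qquad\xi:=3+2\ell-\sigma s-d,\qquad d(x):=\Big|x+\frac\ell2e_n\Big|.
\]
Note that $\xi<0$ for $|x|\ge4$. In the boundary case $\nu\to-e_n$ on $\partial\Omega_j\cap B_4$, so that $\partial_\nu d<0$ there for large $j$. Thus, in both cases, $\partial_\nu\bar w\ge0$ on $\partial\Omega_j\cap\{d\ge2\}$.

For large $j$ we have $w<\bar w$ at $s=0$ in $\{d\ge2\}$. For $|x|\ge3$ this follows from the bound $A(u(t_0))\le K$. For $|x|\le3$ we have $\xi\ge\ell$ and $\tilde u(0)\le\eta$, while $\tilde A(\eta)\to\eta^m<h\ell^8$. Let $s_j\in(0,S]$ be the first time at which $w=\bar w$ somewhere in $\overline\Omega_j\cap\{d\ge2\}$, and put $s_j:=S$ if there is no such time.

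\smallskip
\textit{Step 2: the solution is almost stationary on $[0,s_j]$.} On this interval $w\le(K+2r)r^{2n-2}$, and therefore $\tilde u\le Cr^n$, for $|x|\ge4$. We test the equation with $\chi\in\mathcal C_c^\infty(B_5)$ equal to one on $B_4$:
\[
\frac d{ds}\int_{\Omega_j}\chi\tilde u=\int_{\Omega_j}\big(w\Delta\chi+\tilde u\nabla\chi\cdot\nabla\tilde v\big)-\int_{\partial\Omega_j}w\,\partial_\nu\chi=O(r^n).
\]
Since also $\tilde u(0)\le Cr^n$ outside $B_3$, we get
\begin{equation}\label{ma}
\int_{B_4}\tilde u(s)\,dx=N+O(r^n),\qquad s\in[0,s_j].
\end{equation}

Lemma~\ref{Llim} applies to $\tilde u(s'_j)$ for any choice of $s'_j\in[0,s_j]$, and any limit $g$ satisfies $\|\hat g\|_1=M_c$ by \eqref{ma}. The left-hand side of \eqref{Flim} is non-positive. On the right-hand side, $F_0(\hat g)\ge0$ by (B), and the second term has a non-negative lower limit. Hence all these terms tend to zero. It follows that $\hat g$ is one of the functions $V_{z,\lambda}$, that $\tilde u(s_j')\to g$ strongly in $L^m$, and that the rescaled energy tends to zero.

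We extract a subsequence along which $\tilde u(0)$ converges, and from now on $g$ and $(z,\lambda)$ refer to this limit. They satisfy \eqref{cl}, and $z\in\partial H$ in the boundary case since $\hat g$ is even. By \eqref{en}, for $\phi\in\mathcal C_c^\infty(\RR^n)$ and $s\in[0,s_j]$,
\[
\Big|\int\phi\,(\tilde u(s)-\tilde u(0))\,dx\Big|^2\le\|\nabla\phi\|_\infty^2\,\mu S\,r^{n-2}\,\big|F(u(t_0+r^ns_j))\big|\longrightarrow0.
\]
So the limit does not depend on the choice of $s_j'$. Consequently, uniformly for $s\in[0,s_j]$,
\begin{equation}\label{cv}
\tilde u(s)\to g\ \text{ in }L^m(\RR^n),\qquad\nabla\tilde v(s)-\nabla(E*V_{z,\lambda})\to0\ \text{ uniformly on }\overline\Omega_j\cap B_5.
\end{equation}
Outside $B(z,\lambda)$ we have $\nabla(E*V_{z,\lambda})=-M_c\,(x-z)/(\omega|x-z|^n)$. For $2\le d\le4$, we have $|x-z|\le5$, and the cosine of the angle between $x-z$ and $\nabla d$ exceeds $9/10$. Thus, for large $j$,
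\begin{equation}\label{dr}
-\nabla\tilde v\cdot\nabla d\ge2\sigma\qquad\text{for }2\le d\le4\text{ and }s\in[0,s_j].
\end{equation}

\smallskip
\textit{Step 3: there is no contact.} Assume that $w(s_j,x_j)=\bar w(s_j,x_j)$ with $d(x_j)\ge2$, along a subsequence.

Suppose first that $d(x_j)=2$. In $B(x_j,1/2)$ we have $g=0$ and $\tilde u(0)\le\eta$. We apply Lemma~\ref{Lmax} with $k=\eta$ and $s_1=\max\{0,s_j-\varrho^2\}$, use \eqref{cv}, and let first $j\to\infty$ and then $\varrho\to0$. This gives $\limsup\tilde u(s_j,x_j)\le\eta$, and so $\limsup w(s_j,x_j)\le\eta^m<h\ell^8$. But $\xi\ge\ell$ at this point, a contradiction.

Hence $d(x_j)>2$. At $(s_j,x_j)$ the function $\bar w-w$ has a non-positive time derivative, a vanishing gradient, and a non-negative Hessian. This remains true if $x_j\in\partial\Omega_j$. Indeed, $\partial_\nu(\bar w-w)\ge0$ forces the gradient to vanish at a boundary minimum, and the Hessian is then non-negative in all inward directions, hence in all directions. Therefore $\bar w$ satisfies the inequality \eqref{ww} at this point. Using \eqref{dr} and $\Delta d\ge0$, we find
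\[
r^{2n-1}+8\sigma h\,\xi_+^7\le56\,h\,\xi_+^6\,\tilde a(\tilde u)+\tilde a(\tilde u)\,\tilde u^2.
\]
We insert \eqref{aa}, in which $\tilde A(\tilde u)=\bar w\le(K_0+2)r^{2n-2}+h\xi_+^8$. Since $\xi\le2$ and $8\alpha/m\ge1$, we arrive at
\begin{equation}\label{bb}
r^{2n-1}+8\sigma h\,\xi_+^7\le C_1\big(h^{\alpha/m}+h^{1/m}\big)h\,\xi_+^7+C\big(r^{n-2}\xi_+^6+r^{3n-2}\big).
\end{equation}
By the choice of $h$ and Young's inequality,
\[
r^{2n-1}\le C\big(r^{7(n-2)}+r^{3n-2}\big).
\]
This is false for small $r$, as $n\ge3$. Thus $s_j=S$ for large $j$, and \eqref{st} follows from Step~2.

\smallskip
\textit{Step 4: the new trap.} Choose $z_j\to z$, with $z_j\in\partial\Omega_j$ in the boundary case. Let $y'$ be the point of $\overline\Omega$ corresponding to $z_j$, and let $r':=\lambda r$.

If $|x-z_j|\ge3\lambda$, then $d(x)\ge3-2\ell$ for large $j$ by \eqref{cl}, so that $\xi(S,x)\le0$. Hence $A(u(t_1))\le K+2r$ outside $B(y',3r')$. Together with \eqref{ma}, this also gives $N(u(t_1);y',r')=N+O(r^n)$.

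Finally, let $x_j\in\overline\Omega_j\cap B_4$ converge to $x$, and let $k>V_{z,\lambda}(x)$. For small $\varrho$ we have $g\le k$ in $B(x,2\varrho)$. Lemma~\ref{Lmax} and \eqref{cv} then yield $\limsup\tilde u(S,x_j)\le k$. Since $\tilde u\le Cr^n$ outside $B_4$, we conclude that $\limsup_j\sup_x(\tilde u(S)-V_{z_j,\lambda})\le0$. In particular, $\tilde u(S)\le V_{z_j,\lambda}+\eta\lambda^{-n}$ for large $j$, and the proof is complete. \qed

\medskip

We next show that an excess of mass forces dissipation.

\begin{Le}\label{Ldis}
For each $\delta>0$ there are $\gamma,r_\delta>0$ such that $D(f)\ge\gamma\,r^{2-2n}$ whenever $f\in\mathcal C^1(\overline\Omega)$ is positive with mass $\mu$, $y\in\Gamma$, $r\le r_\delta$, and
\[
\|f\|_\infty\le\frac{2L}{r^n},\qquad\sup_{\Omega\setminus B(y,4r)}A(f)\le K_0+2,\qquad\int_{\Omega\cap B(y,4r)}f\,dx\ge\theta M_c+\delta.
\]
\end{Le}

\noindent\textbf{Proof.} Otherwise there are $f_j$, $y_j$, and $r_j\to0$ satisfying these bounds with $r_j^{2n-2}D(f_j)\to0$. Lemma~\ref{Llim} provides a limit $g$ with $\|\hat g\|_1>M_c$. Since $\tilde f_j\le2L$,
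\[
\big\|\nabla\tilde A(\tilde f_j)-\tilde f_j\nabla\tilde v_j\big\|_{L^2(\Omega_j)}\longrightarrow0.
\]
Thus $\tilde A(\tilde f_j)$ is bounded in $H^1_{loc}(H)$, and a subsequence of $(\tilde f_j)$ converges to $g$ almost everywhere. In the limit, $\nabla g^m=g\nabla(E*\hat g)$ in $H$. Therefore $\hat g^m$ is Lipschitz continuous and $\nabla\hat g^m=\hat g\nabla(E*\hat g)$ in $\RR^n$.

By (C), $\hat g$ is radially symmetric about some point $z$, and $\{\hat g>0\}$ is a ball $B(z,\lambda)$. In this ball $(m/\alpha)\hat g^\alpha-E*\hat g$ is constant. Hence $-(m/\alpha)\Delta\hat g^\alpha=\hat g$ there, with zero boundary values. The uniqueness of $\zeta$ gives $\hat g=V_{z,\lambda}$, whose mass is $M_c$. This is a contradiction. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{T2}.} Fix $\delta>0$ such that $5\delta<\min\{\delta_0,\varepsilon,\mu-\theta M_c\}$ and such that $\beta:=1+3\delta/(\theta M_c)$ satisfies $(\beta-1)V(0)<\eta$. For small $r_0$, consider $f:=\beta V_{x_0,r_0}+b$, where the constant $b\in(0,M)$ is chosen so that $f$ has mass $\mu$. As $r_0\to0$, we have $N(f;x_0,r_0)\to\theta M_c+3\delta$ and, by \eqref{Flim} and $F_0(V)=0$,
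\[
r_0^{n-2}F(f)\longrightarrow\theta F_0(\beta V)=\frac\theta\alpha(\beta^m-\beta^2)\|V\|_m^m=:-2\gamma_0<0.
\]
Hence, for small $r_0$, the conditions
\begin{gather*}
u_0<V_{x_0,r_0}+\eta r_0^{-n}\ \text{ in }\overline\Omega,\qquad A(u_0)<K_0-1\ \text{ in }\overline\Omega\setminus B(x_0,3r_0),\\
|N(u_0;x_0,r_0)-\theta M_c-3\delta|<\delta,\qquad F(u_0)<-\gamma_0r_0^{2-n}
\end{gather*}
define a non-empty open set of initial conditions with mass $\mu$. Let $u_0$ belong to it.

By \eqref{vv} and $\Phi\ge0$, there is $C_2$ such that every $(y,r,K)$-trapped function has energy at least $-C_2r^{2-n}$. Put $q:=1+\gamma S/C_2$, with $\gamma$ given by Lemma~\ref{Ldis}. Starting from $t_0:=0$ and $y_0:=x_0$, we construct $t_k$, $y_k$, and $r_k$ with $\theta(y_k)=\theta$ and the following properties, in which
\[
\Sigma_k:=\sum_{i<k}r_i,\qquad N_k:=N(u(t_k);y_k,r_k),\qquad\mathcal E_k:=-F(u(t_k)).
\]
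The function $u(t_k)$ is $(y_k,r_k,K_0-1+2\Sigma_k)$-trapped, and
\[
|y_k-x_0|\le\Sigma_k,\qquad|N_k-N_0|\le\Sigma_k,\qquad\mathcal E_k\ge\gamma_0\,r_0^{2-n}q^k.
\]

Assume that this holds up to the rank $k$. Since $\mathcal E_i\le C_2r_i^{2-n}$, we have $r_i^{n-2}\le(C_2/\gamma_0)\,r_0^{n-2}q^{-i}$ for $i\le k$. Thus $\Sigma_{k+1}\le C_3r_0$, with $C_3$ independent of $k$ and $r_0$. We choose $r_0$ once and for all so that $C_3r_0$ is smaller than $r_*$, $r_\delta$, $\delta$, $1/2$, and, in the interior case, the radius of $\Gamma$.

Lemma~\ref{Lstep} then applies at time $t_k$. It provides $t_{k+1}=t_k+Sr_k^n$, $y_{k+1}$, and $r_{k+1}$, with all the required properties except the energy bound. For $t\in(t_k,t_{k+1})$, \eqref{st} shows that the mass of $u(t)$ in $B(y_k,4r_k)$ is at least $N_0-\Sigma_{k+1}\ge\theta M_c+\delta$. By Lemma~\ref{Ldis} and \eqref{en},
\begin{equation}\label{ek}
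\mathcal E_{k+1}\ge\mathcal E_k+\gamma S\,r_k^{2-n}\ge q\,\mathcal E_k,
\end{equation}
which completes the induction.

The times $t_k$ increase to $T:=S\sum_kr_k^n\le C_3r_0<\varepsilon$. Since $N_k\ge\theta M_c$ and $r_k\to0$, we have $\|u(t_k)\|_\infty\to\infty$, and so $T_{max}=T$. The points $y_k$ converge to some $x_*\in\Gamma\cap B(x_0,\varepsilon)$, and (ii) follows from \eqref{st}.

The lower bound in (i) is a consequence of \eqref{ode}. For the upper bound, \eqref{ek} and $r_{k-1}\le2r_k$ give $r_k^{2-n}\le C\mathcal E_k$. Hence $r_i^{n-2}\le C_2/\mathcal E_i\le Cq^{k-i}r_k^{n-2}$ for $i\ge k$, so that $T-t_k\le Cr_k^n$. It remains to use the first bound in \eqref{st}.

Finally,
\[
\int_{t_k}^{t_{k+1}}\sqrt{D(u)}\,dt\le\big(Sr_k^n\,\mathcal E_{k+1}\big)^{1/2}\le Cr_k,
\]
which is summable. By \eqref{en}, $u(t)$ has a weak limit as $t\to T$. Since $A(u(t_k))\le K_0$ outside $B(y_k,3r_k)$, this limit is the sum of a bounded function and of $\mu_*\delta_{x_*}$, where $\mu_*=\lim N_k\in[\theta M_c+\delta,\theta M_c+5\delta]$. \qed

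\section{Global existence}\label{s3}

We now prove the remaining assertions of Theorem~\ref{T1}, including those at the threshold. The first lemma follows the concentration-compactness method of Lions \cite{Lions}.

\begin{Le}\label{Lcc}
Let $f_j\in\mathcal C(\overline\Omega)$ be non-negative with mass $\mu$. Assume that $\sup_jF(f_j)<\infty$, that $P_j:=\|f_j\|_m^m\to\infty$, and that $f_j$ converges weakly to a measure $f_\infty$ on $\overline\Omega$. Then $f_\infty(\{x\})\ge\theta(x)M_c$ for some $x\in\overline\Omega$.
\end{Le}

\noindent\textbf{Proof.} Put $v_j:=v_{f_j}$. By (A) and (B), $\|v_j\|_1\le C$ and $\|\nabla v_j\|_2^2=\int f_jv_j\le CP_j$. Hence $P_j^{-1/2}v_j\to0$ in $L^2(\Omega)$. Along a subsequence, $f_j^m/P_j$ and $|\nabla v_j|^2/P_j$ converge weakly to measures $\pi_1$ and $\pi_2$ on $\overline\Omega$. We have $\pi_1(\overline\Omega)=1$, and the bound on $F(f_j)$ gives $\pi_2(\overline\Omega)\ge2/\alpha$.

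Assume that the conclusion fails. Since $f_\infty$ has only finitely many atoms of mass larger than $M_c/4$, there is $q<1$ such that $\big(f_\infty(\{x\})/(\theta(x)M_c)\big)^{2/n}<q$ for all $x$.

In $\RR^n$, the quantity $(\int g\phi)^2$ is at most $\|\nabla\phi\|_2^2\int g\,(E*g)$. We combine this with (B), after flattening the boundary and reflecting if $x\in\partial\Omega$. It follows that, for $x\in\overline\Omega$ and $\epsilon>0$, there is an open neighbourhood $W$ of $x$ such that
\[
\Big(\int_\Omega g\phi\Big)^2\le(1+\epsilon)\,\frac2\alpha\Big(\frac{\|g\|_1}{\theta(x)M_c}\Big)^{2/n}\|g\|_m^m\,\|\nabla\phi\|_2^2
\]
for all $g\ge0$ and $\phi\in H^1(\Omega)$ supported in $W$. We choose $\epsilon$ and $W$ so small that $(1+\epsilon)\big(f_\infty(\overline W)/(\theta(x)M_c)\big)^{2/n}<q$.

Let $\chi\in\mathcal C_c^\infty(W)$ with $0\le\chi\le1$, and take $g=\chi f_j$ and $\phi=\chi v_j$. By \eqref{e2}-\eqref{e3}, both $\int\chi^2f_jv_j$ and $\|\nabla(\chi v_j)\|_2^2$ are equal to $P_j\big(\int\chi^2d\pi_2+o(1)\big)$. Therefore
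\[
\int\chi^2\,d\pi_2\le\frac{2q}\alpha\int\chi^m\,d\pi_1.
\]
Letting $\chi$ approach the indicator function of a compact subset of $W$, we obtain $\pi_2\le(2q/\alpha)\pi_1$ in $W$, and thus in $\overline\Omega$. This contradicts $\pi_2(\overline\Omega)\ge2/\alpha$. \qed

\medskip

The second lemma is an $\varepsilon$-regularity property. We refer to \cite{Su} for results of this kind in $\RR^n$.

\begin{Le}\label{Leps}
There is $\varepsilon_0>0$ with the following property. If $x_0\in\overline\Omega$, $\rho\in(0,1]$, $\rho^n\le t_0<T_{max}$, and $\int_{\Omega\cap B(x_0,\rho)}u(t)\,dx\le\varepsilon_0$ for all $t\in[t_0-\rho^n,t_0]$, then $u(t_0,x_0)\le(2/\rho)^n$.
\end{Le}

\noindent\textbf{Proof.} On $[t_0-\rho^n,t_0]\times(\overline\Omega\cap\overline B(x_0,\rho))$, put
\[
d(t,x):=\min\big\{\rho-|x-x_0|,\ (t-t_0+\rho^n)^{1/n}\big\}.
\]
Let $(t_1,x_1)$ be a maximum point of $d^nu$, and let $r:=u(t_1,x_1)^{-1/n}$. If the conclusion fails, then $d(t_1,x_1)>2r$. Hence $d\ge d(t_1,x_1)/2$ for $t\in[t_1-r^n,t_1]$ and $|x-x_1|\le r$.

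Rescaling at $(t_1,x_1,r)$, we obtain $\tilde u(0,0)=1$ and $\tilde u\le2^n$ for $s\in[-1,0]$ and $|x|\le1$. By (A), $\tilde u+|\nabla\tilde v|\le\Lambda$ for $s\in[-1,0]$ and $|x|\le1/2$, with $\Lambda$ depending only on $n$, $\Omega$, and $\mu$. We apply Lemma~\ref{Lmax} with $k=1/2$ and a fixed $\varrho$ such that $\Lambda^2\varrho^2\le1/4$. This gives $1/4\le C(\varrho^{-n}\varepsilon_0)^{1/2}$, which is false for small $\varepsilon_0$. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{T1}.} Blow-up above the thresholds follows from Theorem~\ref{T2}, applied with $x_0\in\partial\Omega$, and from Theorem~\ref{T3}, which is proved in Section~\ref{s4}. Let then $\mu\le M_c/2$ in case (a) and $\mu\le M_c$ in case (b), and put $P(t):=\|u(t)\|_m^m$.

By H\"older's inequality and Lemma~\ref{Leps}, if $P$ is bounded on $[0,T_{max})$, then $u$ is bounded and $T_{max}=\infty$. On the other hand, $F(u(t))\le F(u_0)$, so Lemma~\ref{Lcc} applies to any sequence of times along which $P\to\infty$ and $u$ converges weakly. A radially symmetric measure can only have an atom at the origin. Hence such a sequence cannot exist below the threshold, and the assertions on boundedness follow. At the threshold, the limit must be $\mu\delta_x$, with $x\in\partial\Omega$ in case (a) and $x=0$ in case (b).

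Assume now that $\mu$ equals the threshold and that $T:=T_{max}<\infty$, so that $P$ is unbounded near $T$. Choose a non-negative $\phi\in\mathcal C_c^\infty(\Omega)$ which equals one on a ball $B(x_1,4\rho)\subset\Omega$, with $0\notin{\rm supp}\,\phi$ in case (b). Put $I(t):=\int_\Omega\phi u(t)\,dx$. By the above, $\liminf_{t\to T}I(t)=0$, and $P$ is bounded on $\{t:I(t)\ge\epsilon\}$ for each $\epsilon>0$. Using $u=M-\Delta v$ and integrating by parts, we find
\[
I'=\int_\Omega\Big(A(u)\Delta\phi+M\nabla\phi\cdot\nabla v+D^2\phi(\nabla v,\nabla v)-\frac12\Delta\phi\,|\nabla v|^2\Big)dx,
\]
so that $|I'|\le C(1+P)$. Thus $(I-\epsilon)_+$ is Lipschitz continuous on $(0,T)$ for each $\epsilon>0$, and $I(t)\to0$ as $t\to T$.

Lemma~\ref{Leps} now shows that $u$ is bounded in $(0,T)\times B(x_1,3\rho)$. By (A), $\nabla v$ is bounded in $(0,T)\times B(x_1,2\rho)$. In the latter cylinder, \eqref{e1} is a linear, uniformly parabolic equation in divergence form with bounded coefficients. Since $u>0$, the Harnack inequality \cite[Chapter~VI]{Li} bounds $u$ from below by a positive constant in $(T/2,T)\times B(x_1,\rho)$. This contradicts $I(t)\to0$. \qed

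\section{Radially symmetric solutions}\label{s4}

We use the virial method of \cite{CL}, which is based on nonlinear functions of the cumulated mass. The powers used there are replaced by a weight for which the resulting inequality is an equality at $V$.

\medskip

\noindent\textbf{Proof of Theorem~\ref{T3}.} Recall that $c=m$. With $\rho:=|x|$, we define
\[
U(t,\rho):=\int_0^\rho u(t,s)s^{n-1}ds,\qquad W(\rho):=\int_0^\rho V(s)s^{n-1}ds,\qquad X_c:=W(1)=\frac{M_c}\omega.
\]
Given $0<h\le(\mu-M_c)/(2\omega)$, let $\psi$ be defined on $(0,\infty)$ by
\[
\psi(W(\rho)):=\rho^{2-n}\ \text{ for }\rho\in(0,1],\qquad\psi(X):=\Big(1-\frac{X-X_c}h\Big)_+\ \text{ for }X\ge X_c.
\]
This function is non-increasing and locally absolutely continuous. It behaves like a multiple of $X^{-\alpha}$ near zero, and so it is integrable. We set
\[
\Psi(X):=\int_X^\infty\psi,\qquad J(t):=\int_0^1\Psi(U(t,\rho))\,\rho^{n-1}d\rho\ge0.
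\]
An integration by parts gives $\int_0^1\rho^n\psi(U)\,\partial_\rho U\,d\rho=nJ$. By \eqref{e1}-\eqref{e2},
\[
\partial_tU=\rho^{n-1}\partial_\rho A(u)+uU-\frac Mn\rho^nu,
\]
and therefore
\[
J'=\int_0^1\rho^{2n-3}A(u)\big(2(n-1)\psi(U)+\rho^nu\,\psi'(U)\big)d\rho-\int_0^\infty X\psi(X)\,dX+MJ.
\]
There is no boundary term, because $\psi(U)=0$ at $\rho=1$ and $\rho^{2n-2}\psi(U)=O(\rho^n)$ as $\rho\to0$.

For $\epsilon>0$ we have $A(z)\le(1+\epsilon)z^m+C_\epsilon z$. We note that $\rho^{2n-3}u^m=(\rho^nu)^\alpha\partial_\rho U$, and we introduce
\[
g(X):=\sup_{p\ge0}\ p^\alpha\big(2(n-1)\psi(X)+p\,\psi'(X)\big).
\]
The linear part of the bound on $A$ contributes at most a multiple of $\int_0^1\rho^{n-2}\psi(U)\,\partial_\rho U\,d\rho$, which is bounded by $\Psi(0)^{2/n}(nJ)^\alpha$ by H\"older's inequality. Hence
\begin{equation}\label{JJ}
J'\le(1+\epsilon)\int_0^\infty g\,dX-\int_0^\infty X\psi\,dX+MJ+C_{\epsilon,h}\,J^\alpha.
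\end{equation}

Where $\psi>0$, the supremum defining $g$ is attained at $p=(n-2)\psi/|\psi'|$ and equals $np^\alpha\psi$. At $X=W(\rho)$ with $\rho<1$, this gives $p=\rho^nV$ and $g=nV^\alpha$. Since $\rho^{n-1}\partial_\rho V^m=-VW$, we find
\[
\int_0^{X_c}g\,dX=n\int_0^1V^m\rho^{n-1}d\rho=\int_0^1\rho\,VW\,d\rho=\int_0^{X_c}X\psi\,dX.
\]
On the remaining interval,
\[
\int_{X_c}^\infty g\,dX\le n(n-2)^\alpha h^{1+\alpha},\qquad\int_{X_c}^\infty X\psi\,dX\ge\frac{X_ch}2.
\]
Choosing first $h$ and then $\epsilon$ small, we deduce from \eqref{JJ} that $J'\le-\gamma+MJ+CJ^\alpha$ for some $\gamma>0$.

The assumption on $u_0$ gives $U(0,\rho_0)\ge X_c+h$, so that $J(0)\le\Psi(0)\rho_0^n/n$. If $\rho_0$ is small, then $J'\le-\gamma/2$ on $(0,T_{max})$. As $J\ge0$, we conclude that $T_{max}\le2J(0)/\gamma<\infty$. \qed

\begin{Rem}
Two questions are not settled here. At the threshold mass we prove that solutions are global, but we do not decide whether they are bounded. Also, Theorem~\ref{T2} uses the limit \eqref{H}, and we do not know whether an upper bound on $a$ suffices for finite time blow-up in a general domain, as it does in a ball.
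\end{Rem}

\end{document}
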